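\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathsf B}
\newcommand{\E}{\mathsf E}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\CA}{\mathsf{CA}_\theta}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coev}[1]{\lfloor #1\rfloor}
\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\title[An elementary approach to circuit algebras]{An elementary approach to circuit algebras and the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

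\begin{document}

\begin{abstract}
Raynor has given three equivalent descriptions of circuit algebras, and has used them to characterise commutative algebras with an orthogonal or symplectic group action. This paper gives short, self-contained proofs of both results, with a necessary correction to the symplectic statement. The first proof uses a single formula in place of a presentation of the Brauer category. The second constructs the inverse equivalence directly and assumes no invariant theory: linear reductivity and both fundamental theorems follow from one identity in the group algebra of a symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

A circuit algebra is a system of abstract tensors that can be multiplied, relabelled and contracted. The notion is due to Bar-Natan and Dancso \cite{BND17}, and its oriented version coincides with that of a wheeled prop \cite{DHR21}. In \cite[Theorems~1.1~\&~1.2]{Ray}, Raynor compares three descriptions of circuit algebras and relates them to the classical groups. The purpose of this paper is to give simpler proofs of these two results.

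\begin{thm}[Propositions \ref{prop operad} \& \ref{prop modular}]\label{thm three}
For any palette of colours and any symmetric monoidal category of values, the following form equivalent categories:
\begin{enumerate}
\item algebras over the operad of wiring diagrams,
\item symmetric lax monoidal functors on the category of Brauer diagrams,
\item modular operads with a compatible graded product.
\end{enumerate}
\end{thm}

\begin{thm}[Theorem \ref{thm main}]\label{thm intro}
Let $G$ be the orthogonal (respectively symplectic) group of a $d$-dimensional space in characteristic $0$. Commutative algebras with a rational $G$-action are equivalent to circuit algebras in which the loop equals $d$ (respectively $-d$) and the antisymmetriser (respectively symmetriser) on $d+1$ strands vanishes. In the symplectic case, the circuit algebras are valued in super vector spaces, with arity $n$ in parity $n$.
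\end{thm}

The orthogonal case is exactly that of \cite[Theorem~6.3]{Ray}. The symplectic relations printed there are satisfied only by the zero circuit algebra, so they have been corrected (see Remark \ref{rmk correction}).

In \cite{Ray}, the passage from (3) to (2) in Theorem \ref{thm three} relies on the presentation of the Brauer category by generators and relations \cite[Theorem~2.6]{LZ15}. Here, the action of an arbitrary diagram is given by one formula, \eqref{eq action}, and no presentation is needed.

Most of the work in \cite{Ray} concerns Theorem \ref{thm intro}. The argument there follows Derksen and Makam's treatment of wheeled props \cite{DM23}, which extends a theorem of Procesi \cite{Pro87}. It passes through a third category of embeddable circuit algebras, and involves isotypic decompositions, a correspondence between ideals, and the realisation of free circuit algebras by generic tensors. It also quotes the linear reductivity of $G$ and the two fundamental theorems of invariant theory, in the form of \cite{LZ15}. Given those same classical inputs, Section \ref{ssec equivalence} below is a complete proof that uses none of these intermediate steps. The classical inputs are themselves proved, by linear algebra, in Section \ref{ssec averaging}.

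Several of the ideas come from elsewhere. Indexing by finite sets is customary for modular operads \cite{GK98}, and the calculation with units in Section \ref{sec modular} resembles the index calculus of \cite[Section~2]{DM23}. The inverse functor in Section \ref{ssec equivalence} is a coend of the kind used in Tannaka reconstruction \cite{JS91}. Its closest precedent is the recovery of a compact quantum group action from its spectral functor, by Pinzari and Roberts \cite{PR08} and Neshveyev \cite{Nes14}, where the same product and comparison maps occur. Equation \eqref{eq integral} is the Weingarten formula \cite{CS06}. This is normally deduced from the first fundamental theorem, but serves here as a definition. The relevance of Jucys--Murphy elements to it was shown, in the orthogonal case, by Zinn-Justin \cite{ZJ10}. For derivations of the first fundamental theorem from Tannaka-type theorems see \cite{Sch08, Ban23}, and for a combinatorial proof of the second in the symplectic case see \cite{RW14}. I have not found in the literature the argument of Lemmas \ref{lem JM} and \ref{lem perfect}, which is what frees the proof from representation theory.

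\subsection{Overview}
Section \ref{sec diagrams} fixes the definitions and identifies descriptions (1) and (2). Section \ref{sec modular} completes the proof of Theorem \ref{thm three}. Theorem \ref{thm intro} is stated precisely, and proved, in Section \ref{sec groups}.

\section{Brauer diagrams and wiring diagrams}\label{sec diagrams}

This section recalls the definitions of \cite{Ray}, with lists of colours replaced by coloured finite sets. The two choices give equivalent symmetric monoidal categories, and the second avoids all renumbering.

Fix a \emph{palette}, that is, a set $\mathfrak C$ with an involution $\omega$. A \emph{coloured set} is a finite set $X$ with a map to $\mathfrak C$. Two distinct points are \emph{dual} if $\omega$ takes the colour of one to that of the other. Let $X^*=\{x^*:x\in X\}$ be a disjoint copy of $X$, with $x^*$ dual to $x$.

\begin{defn}
A \emph{Brauer diagram} $f\colon X\to Y$ is a partition of $X^*\amalg Y$ into dual pairs, together with a finite multiset of $\omega$-orbits, called \emph{loops}. Its composite with $g\colon Y\to Z$ is formed by gluing each $y\in Y$ to $y^*$ and recording any resulting cycles as further loops.
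\end{defn}

This defines a category $\BD$, which is symmetric monoidal under disjoint union $\oplus$ and contains the colour-preserving bijections. The data of $f\colon X\to Y$ also describe a diagram $\coev f\colon\varnothing\to X^*\amalg Y$. The operad of \emph{wiring diagrams} has operations
\[
\WD(X_1,\dots,X_k;Y)=\BD(X_1\amalg\dots\amalg X_k,Y)
\]
and composition $g\circ(f_1\oplus\dots\oplus f_k)$. A \emph{circuit algebra} in a symmetric monoidal category $(\E,\otimes,I)$ is a $\WD$-algebra in $\E$.

The structure maps of a lax monoidal functor $\A$ will be written $\boxtimes\colon\A(X)\otimes\A(Y)\to\A(X\amalg Y)$ and $1\colon I\to\A(\varnothing)$. In this section and the next, formulas are written with elements. Each variable occurs once on each side, so they express equalities of morphisms in any $\E$.

The first equivalence is a standard fact about monoidal categories (cf.~\cite{Lei04}).

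\begin{prop}\label{prop operad}
The category of circuit algebras in $\E$ is isomorphic to that of symmetric lax monoidal functors $\BD\to\E$.
\end{prop}

\begin{proof}
Given such a functor, let an operation $f$ act by $\A(f)(a_1\boxtimes\dots\boxtimes a_k)$. This respects composition since $\boxtimes$ is natural, associative and unital, and it is equivariant since $\boxtimes$ is symmetric.

Given an algebra, the unary operations define a functor. The identity diagrams, read in $\WD(X,Y;X\amalg Y)$ and $\WD(\,;\varnothing)$, define $\boxtimes$ and $1$. Each axiom for these equates two operations with the same inputs and the same diagram, and so holds. Every operation is a unary operation applied to an iterated product. Hence the constructions are mutually inverse, and the two notions of morphism agree.
\end{proof}

\section{Modular operads with a graded product}\label{sec modular}

This section shows how the action of every Brauer diagram is recovered from the product, the contractions and the units.

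A \emph{symmetric object} $\A$ is a functor to $\E$ from coloured sets and colour-preserving bijections. A \emph{graded product} on $\A$ is a symmetric lax monoidal structure $(\boxtimes,1)$. A \emph{modular operad} is a symmetric object with multiplications, contractions and units
\begin{align*}
\diamond_{xy}&\colon\A(X\amalg\{x\})\otimes\A(Y\amalg\{y\})\to\A(X\amalg Y),\\
\zeta_{xy}&\colon\A(X\amalg\{x,y\})\to\A(X),\qquad\quad
\epsilon_{xy}\colon I\to\A(\{x,y\}),
\end{align*}
defined for dual $x,y$, natural in bijections and symmetric in the two sides. The unit law says that $a\diamond_{xy}\epsilon_{yz}$ is $a$ with $x$ renamed $z$. The four remaining axioms say that two gluings may be performed in either order. They concern a chain of three factors, two contractions, a contraction and a multiplication, and two factors joined twice.

The following is the sense in which (3) of Theorem \ref{thm three} is meant in \cite[Section~5]{Ray}.

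\begin{defn}\label{defn compatible}
A graded product on a modular operad is \emph{compatible} if, for $a\in\A(X)$ and $b\in\A(Y)$,
\[
\zeta_{xy}(a\boxtimes b)=
\begin{cases}
a\diamond_{xy}b&\text{when }x\in X,\ y\in Y,\\
\zeta_{xy}(a)\boxtimes b&\text{when }x,y\in X.
\end{cases}
\]
Morphisms are required to preserve all of the structure.
\end{defn}

\begin{prop}\label{prop modular}
The category of symmetric lax monoidal functors $\BD\to\E$ is isomorphic to that of modular operads in $\E$ with a compatible graded product.
\end{prop}

\begin{proof}
Let $\cap_{xy}\colon\{x,y\}\to\varnothing$ and $\cup_{xy}\colon\varnothing\to\{x,y\}$ be the diagrams consisting of one pair. Given a functor $\A$, put
\[
\zeta_{xy}=\A(\id\oplus\cap_{xy}),\qquad \epsilon_{xy}=\A(\cup_{xy})(1),\qquad \diamond_{xy}=\zeta_{xy}\circ\boxtimes.
\]
By naturality of $\boxtimes$, both sides of each required axiom have the form $\A(f)(a_1\boxtimes\dots\boxtimes a_k)$, where $f$ records which points are joined. This is the same diagram on both sides.

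Conversely, a modular operad with a compatible product obeys three rules:
\begin{enumerate}
\item[(a)] contractions along disjoint pairs commute;
\item[(b)] a contraction within one factor commutes with $\boxtimes$;
\item[(c)] $\zeta_{xy}(a\boxtimes\epsilon_{yz})$ is $a$ with $x$ renamed $z$.
\end{enumerate}
For $f\colon X\to Y$, let $\val f\in\A(X^*\amalg Y)$ be the product of a factor $\epsilon_{uv}$ for each pair $\{u,v\}$ of $f$, and a factor $\zeta_{uv}(\epsilon_{uv})$, with $u,v$ of the relevant colours, for each loop. By symmetry and naturality this involves no choices. Write $\zeta_X$ for the composite of the $\zeta_{xx^*}$ with $x\in X$, and define
\begin{equation}\label{eq action}
\A(f)(a)=\zeta_X\big(a\boxtimes\val f\big).
\end{equation}

By (c), bijections (and in particular identities) act as before. Since $\val{f\oplus g}=\val f\boxtimes\val g$, rules (a) and (b) show that $\boxtimes$ is natural for all diagrams.

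Contracting two points of $\val f$ has the same effect as gluing them in $f$. Indeed, if they form a pair then its factor becomes a loop factor, and otherwise (c) merges the factors of their two pairs into one unit. So $\zeta_Y(\val f\boxtimes\val g)=\val{gf}$ for $g\colon Y\to Z$, and
\[
\A(g)\A(f)(a)=\zeta_X\big(a\boxtimes\zeta_Y(\val f\boxtimes\val g)\big)=\A(gf)(a).
\]
Thus $\A$ is a symmetric lax monoidal functor.

Formula \eqref{eq action} returns the given $\epsilon$ on cups and, by (c), the given $\zeta$ on caps. If instead we start from a functor, then $\val f=\A(\coev f)(1)$, and \eqref{eq action} holds because $f$ is obtained from $\id_X\oplus\coev f$ by capping each $x$ with $x^*$. So the constructions are mutually inverse. Each structure is expressed in terms of the other, so they have the same morphisms.
\end{proof}

Theorem \ref{thm three} is now proved. Note that only (a)--(c) were used to construct the functor.

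\section{Circuit algebras and the classical groups}\label{sec groups}

From now on there is a single colour, and the objects of $\BD$ are taken to be the sets $\{1,\dots,n\}$, written $n$. Let $\Bbbk$ be a field of characteristic $0$. Let $V$ be a $\Bbbk$-vector space of dimension $d\geq1$, with a nondegenerate bilinear form $\theta$ such that $\theta(w,v)=\kappa\,\theta(v,w)$, where $\kappa=\pm1$. Put $\delta=\kappa d$ and $V_n=V^{\otimes n}$.

The isometry group $G$ of $\theta$ is the affine algebraic group whose coordinate ring $\Bbbk[G]$ is generated by the entries of a matrix $g$, subject to $\theta\circ g^{\otimes2}=\theta$. Formulas involving group elements are to be read as identities of regular functions. All $G$-modules are rational, that is, they are $\Bbbk[G]$-comodules. Let $\Alg(G)$ be the category of commutative unital $\Bbbk$-algebras with a rational action of $G$ by automorphisms.

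\subsection{The two relations}\label{ssec relations}

When $\kappa=1$, circuit algebras will take values in vector spaces. When $\kappa=-1$, they will take values in super vector spaces, with $\A(n)$ of parity $n$. In either case, a circuit algebra amounts to a functor from $\BD$ to vector spaces with a natural, associative, unital product such that
\begin{equation}\label{eq sign}
b\boxtimes a=\kappa^{mn}\A(\sigma_{m,n})(a\boxtimes b)\qquad\text{for }a\in\A(m),\ b\in\A(n).
\end{equation}
Here $\sigma_{m,n}$ is the symmetry of $\BD$. Functors are extended linearly to combinations of diagrams.

The basic example is $F(n)=V_n$, with $V$ odd if $\kappa=-1$. Its product is the tensor product, its contraction is $\theta$, and its unit is the tensor whose matrix is inverse to that of $\theta$. These satisfy (a)--(c), so $F$ is a circuit algebra. A transposition acts by $\kappa$ times the exchange of factors, the loop $\bigcirc$ acts by $\delta$, and every $F(f)$ is $G$-equivariant. Writing $|\sigma|$ for the parity of a permutation, let
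\[
e=\sum_{\sigma\in\Sigma_{d+1}}(-\kappa)^{|\sigma|}\sigma.
\]
Then $F(e)$ is antisymmetrisation on $V_{d+1}$, which is zero.

Let $\CA$ be the category of circuit algebras $\A$ that satisfy the two relations
\[
\A(\bigcirc)(1)=\delta\cdot1\qquad\text{and}\qquad\A(\coev e)(1)=0.
\]
For $R\in\Alg(G)$, put $\Phi R(n)=(R\otimes V_n)^G$. A diagram $f$ acts on this by $\id\otimes F(f)$, and the product is induced by $(r\otimes v)\boxtimes(s\otimes w)=rs\otimes v\otimes w$. Then $\Phi R\in\CA$.

\begin{thm}\label{thm main}
The functor $\Phi\colon\Alg(G)\to\CA$ is an equivalence of categories.
\end{thm}

\begin{rmk}\label{rmk correction}
For $\kappa=-1$ and $d=2k$, the relations printed in \cite[Section~6.1]{Ray} are $\bigcirc=-k$ and the vanishing of the antisymmetriser on $k+1$ strands. Closing all strands of that antisymmetriser, with loop value $t$, gives $t(t-1)\cdots(t-k)$. This is nonzero at $t=-k$, so those relations force $1=0$ and hence $\A=0$. The values of $\delta$ and $e$ used here are those of \cite{LZ15}. The sign in \eqref{eq sign} is the one satisfied by the algebras $\Phi R$ considered in \cite{Ray}.
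\end{rmk}

Let $\B$ be the quotient of the $\Bbbk$-linearisation of $\BD$ by the span of the morphisms $h(r\oplus\id_n)h'$, where $r$ is $\bigcirc-\delta$ or $e$. This is a monoidal category. Its hom spaces are spanned by diagrams without loops, so they are finite dimensional. If $\A\in\CA$, then $\val{r\oplus\id_n}=\val r\boxtimes\val{\id_n}=0$, and so $\A$ factors through $\B$ by \eqref{eq action}. In particular $F$ does, which shows that $\B(0,0)=\Bbbk$.

\subsection{Averaging by Brauer diagrams}\label{ssec averaging}

The aim of this subsection is to construct the projection onto $G$-invariants inside $\B$. For $S\subset\{1,\dots,m\}$, let $e_S\in\Q[\Sigma_m]$ be the sum of $\sgn(\sigma)\sigma$ over the permutations $\sigma$ of $S$.

\begin{lem}\label{lem JM}
Let $1\leq j\leq m$ and $J=\sum_{i\neq j}(i\,j)\in\Q[\Sigma_m]$. Then $d+J$ is invertible modulo the two-sided ideal generated by the $e_S$ with $|S|=d+1$.
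\end{lem}

\begin{proof}
Put $P_r=\sum e_{S\cup j}$ and $Q_r=\sum e_S$, where $S$ runs over the $r$-element sets that do not contain $j$. For such $S$ and $i\neq j$,
\[
(i\,j)\,e_{S\cup j}=
\begin{cases}
-e_{S\cup j}&\text{if }i\in S,\\
e_{S\cup i}\,(i\,j)&\text{if }i\notin S,
\end{cases}
\qquad\text{and}\qquad
e_{S\cup j}=e_S\Big(1-\sum_{l\in S}(l\,j)\Big).
\]
Summing the first identity over $S$ and $i$, and applying the second to $S'=S\cup i$, gives
\[
(r+J)P_r=\sum_{|S'|=r+1,\ j\notin S'}e_{S'}\sum_{i\in S'}(i\,j)=Q_{r+1}-P_{r+1}.
\]
So $(d+J)P_r=(d-r)P_r-P_{r+1}+Q_{r+1}$. Since $P_0=1$, the following sum telescopes:
\[
(d+J)\sum_{r=0}^{d-1}(d-r-1)!\,P_r=\Big(d!+\sum_{r=1}^{d}(d-r)!\,Q_r\Big)-P_d.
\]
In the regular representation, each $e_S$ is a symmetric matrix with $e_S^2=|S|!\,e_S$, and so is positive semidefinite. The bracketed element is therefore positive definite, hence invertible. As $P_d$ lies in the ideal, $d+J$ has a right inverse in the quotient, and this is two-sided by finite dimensionality.
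\end{proof}

\begin{lem}\label{lem perfect}
Composition $\B(n,0)\times\B(0,n)\to\Bbbk$ is a perfect pairing.
\end{lem}

\begin{proof}
Turning diagrams upside down preserves the relations, so the two spaces have equal dimension. It suffices to find, for each nonzero $x\in\B(0,n)$, some $y$ with $yx\neq0$. This is clear for $n=0$ and vacuous for odd $n$. Let $n\geq2$ be even.

For $i<n$, let $\cap_i\colon n\to n-2$ join $i$ to $n$ and keep the other points in order. Let $\cup_i\colon n-2\to n$ be its reflection. The operator $T=\sum_{i<n}\cup_i\cap_i$ on $\B(0,n)$ commutes with $\Sigma_{n-1}$. We show that it is surjective.

Let $u\colon 0\to n$ be a diagram, and let $j$ be the partner of $n$ in $u$. Then $\cup_j\cap_ju=\delta u$. If $i\neq j,n$ has partner $l$, then $\cup_i\cap_i$ replaces the pairs $\{j,n\},\{i,l\}$ by $\{i,n\},\{j,l\}$, just as $(i\,j)$ does. Hence
\[
Tu=\delta u+\sum_{i\neq j,n}(i\,j)\circ u.
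\]
Let $\Q[\Sigma_{n-1}]$ act on $\B(0,n)$ by $\sigma\cdot x=\kappa^{|\sigma|}\sigma\circ x$. The last equation then reads $Tu=\kappa(d+J)\cdot u$. Each $e_S$ with $|S|=d+1$ acts as a conjugate of $e\oplus\id$, that is, as zero. So, by Lemma \ref{lem JM}, there is $z\in\Q[\Sigma_{n-1}]$ with $u=z\cdot Tu=T(z\cdot u)$.

Thus $T$ is surjective, and therefore injective. If $x\neq0$, it follows that $\cap_ix\neq0$ for some $i$. By induction, $y\cap_ix\neq0$ for some $y\in\B(n-2,0)$.
\end{proof}

Choose dual bases $(u_i)$ of $\B(0,n)$ and $(u^i)$ of $\B(n,0)$, and set $p_n=\sum_iu_iu^i\in\B(n,n)$. Then $p_0=1$, while $p_nu=u$ and $yp_n=y$ for all $u\in\B(0,n)$ and $y\in\B(n,0)$. Applying this to each term of $fp_m$ and of $p_nf$ gives
\begin{equation}\label{eq central}
fp_m=p_nfp_m=p_nf\qquad\text{for all }f\in\B(m,n).
\end{equation}

\begin{prop}\label{prop classical}
The functor $M\mapsto M^G$ on $G$-modules is exact, and the map $F\colon\B(m,n)\to\Hom_G(V_m,V_n)$ is bijective for all $m,n$.
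\end{prop}

\begin{proof}
The entries of $g^{\otimes n}$ are the monomials of degree $n$ in the entries of $g$. Define a linear functional on polynomials in these entries by the matrix equations
\begin{equation}\label{eq integral}
\int g^{\otimes n}\,dg=F(p_n),\qquad n\geq0.
\end{equation}
By \eqref{eq central}, $F(p_n)$ commutes with permutations of the factors, so the value on a monomial does not depend on the order of its variables. The ideal defining $\Bbbk[G]$ is spanned by the entries of the matrices
\[
(\theta\otimes\id_{V_n})\,g^{\otimes(n+2)}-g^{\otimes n}\,(\theta\otimes\id_{V_n}),\qquad n\geq 0.
\]
These have integral zero, by \eqref{eq central} for $f=\cap\oplus\id_n$. So $\int$ is a functional on $\Bbbk[G]$, and $\int1\,dg=1$. Each $F(u_i)$ is invariant, so $h^{\otimes n}F(p_n)=F(p_n)$ for $h\in G$. This says that $\int\phi(hg)\,dg=\int\phi(g)\,dg$ for all $\phi\in\Bbbk[G]$.

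It follows that $w\mapsto\int gw\,dg$ is a projection of $M$ onto $M^G$, natural in $M$. Hence taking invariants is exact.

On $V_n$ this projection is $F(p_n)$, whose image lies in the span of the $F(u_i)$. So $F\colon\B(0,n)\to V_n^G$ is surjective. If $F(x)=0$, then $yx=F(y)F(x)=0$ for all $y\in\B(n,0)$, and $x=0$ by Lemma \ref{lem perfect}. Finally, bending the $m$ inputs with cups identifies $\B(m,n)$ with $\B(0,m+n)$ and $\Hom_G(V_m,V_n)$ with $V_{m+n}^G$, compatibly with $F$.
\end{proof}

\subsection{The inverse functor}\label{ssec equivalence}

For $\A\in\CA$, define
\begin{equation}\label{eq Psi}
\Psi\A=\Big(\bigoplus_m\A(m)\otimes V_m^*\Big)\Big/\operatorname{span}\big\{\A(f)a\otimes\xi-a\otimes\xi F(f)\big\},
\end{equation}
where $f\in\B(l,m)$, $a\in\A(l)$ and $\xi\in V_m^*$. Write $[a,\xi]$ for the class of $a\otimes\xi$. The group $G$ acts rationally through the factors $V_m^*$. The product
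\[
[a,\xi]\,[b,\xi']=[a\boxtimes b,\xi\otimes\xi'],\qquad\text{where }(\xi\otimes\xi')(v\otimes w)=\xi(v)\xi'(w),
\]
is well defined by naturality of $\boxtimes$, and is associative, unital and equivariant. It is commutative because the sign $\kappa^{mn}$ in \eqref{eq sign} cancels the same sign in $F(\sigma_{m,n})$. So $\Psi$ is a functor $\CA\to\Alg(G)$.

\begin{prop}\label{prop unit}
There is a natural isomorphism $\eta\colon\A\to\Phi\Psi\A$.
\end{prop}

\begin{proof}
Tensoring \eqref{eq Psi} with $V_n$ gives an exact sequence of $G$-modules
\[
\bigoplus_{f\colon l\to m}\A(l)\otimes\Hom(V_m,V_n)\to\bigoplus_m\A(m)\otimes\Hom(V_m,V_n)\to\Psi\A\otimes V_n\to0.
\]
Take invariants and apply Proposition \ref{prop classical}. This presents $\Phi\Psi\A(n)$ as the quotient of $\bigoplus_m\A(m)\otimes\B(m,n)$ by the relations $\A(f)a\otimes h=a\otimes hf$. In this presentation, diagrams act by postcomposition, and the product of $a\otimes h$ and $b\otimes h'$ is $(a\boxtimes b)\otimes(h\oplus h')$. So $\eta(a)=a\otimes\id_n$ defines a morphism of circuit algebras, natural in $\A$. Its inverse is $a\otimes h\mapsto\A(h)a$.
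\end{proof}

\begin{prop}\label{prop counit}
There is a natural isomorphism $\mu\colon\Psi\Phi R\to R$.
\end{prop}

\begin{proof}
For $x\in(R\otimes V_m)^G$, put $\mu[x,\xi]=(\id\otimes\xi)(x)$. This respects the relations in \eqref{eq Psi}, the product and the unit, and is natural in $R$. It is equivariant because $x$ is invariant. For dual bases $(v_i)$ of $V_m$ and $(v^i)$ of $V_m^*$,
\[
\Phi(\mu)\eta(x)=\sum_i\mu[x,v^i]\otimes v_i=x.
\]
So $\Phi(\mu)$ is invertible, by Proposition \ref{prop unit}.

Let $M$ be the kernel or the cokernel of $\mu$, as a $G$-module. By exactness of invariants, $(M\otimes V_n)^G=0$ for all $n$. Under left translation, $\Bbbk[G]$ is a quotient of a direct sum of modules $V_n^*\cong V_n$, by the maps $\xi\mapsto(g\mapsto\xi(gv))$ for $v\in V_n$. So $(M\otimes\Bbbk[G])^G=0$, again by exactness. But this space contains the orbit map $g\mapsto gw$ of each $w\in M$. Evaluating at $g=1$ gives $M=0$.
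\end{proof}

Together, Propositions \ref{prop unit} and \ref{prop counit} prove Theorem \ref{thm main}.

\end{document}
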